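\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bff}{\boldsymbol{f}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short construction of annular patches]
{A short construction of co-rotating and travelling vortex patches with
doubly connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Qin, Zhan and Zou desingularized point vortex polygons and dipoles into
patches with two nested interfaces, for the Euler and the generalized surface
quasi-geostrophic equations. We give a short, self-contained proof of their
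theorems. In a weighted Wiener algebra the regularity of the contour
functional follows from a power series, for all $0\le\alpha<2$ at once. For
$\alpha>0$ we perturb from an inner radius equal to zero, where the
linearization is diagonal. The interfaces obtained are real analytic.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with rigidly moving solutions of
\begin{equation}\label{1-1}
\partial_t\theta+\mathbf u\cdot\nabla\theta=0,\qquad
\mathbf u=\nabla^\perp(K_\alpha*\theta)\qquad\text{in }\R^2,
\end{equation}
where $0\le\alpha<2$, $(x_1,x_2)^\perp=(x_2,-x_1)$, and
\[
K_0(\bx)=c_0\log\frac1{|\bx|},\qquad
K_\alpha(\bx)=\frac{c_\alpha}{\alpha|\bx|^{\alpha}}\quad(\alpha>0),\qquad
c_\alpha=\frac{2^\alpha\,\Gamma(1+\frac\alpha2)}{2\pi\,\Gamma(1-\frac\alpha2)}.
\]
Thus $K_\alpha$ is the kernel of $(-\Delta)^{-1+\alpha/2}$. The value
$\alpha=0$ gives the Euler equation, and $0<\alpha<2$ gives the generalized
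surface quasi-geostrophic (gSQG) equation.

One source of rotating patches is bifurcation, either from the disk
\cite{Bur,HH,CCG1,CCG2} or from an annulus \cite{HHMV,HHH}. Another is the
desingularization of point vortices, which Turkington \cite{Tur} carried out
variationally. Hmidi and Mateu \cite{HM} obtained concentrated pairs for
$\alpha<1$ from the contour dynamics equation and the implicit function
theorem. Their method was extended to polygons by Garc\'ia \cite{Gar}, to
nondegenerate equilibria by Hassainia and Wheeler \cite{HW}, and to
$1\le\alpha<2$ in \cite{CQZZ2,Cub}. Cao, Qin, Zhan and Zou \cite{CQZZ}
replaced each point vortex by a patch with two nested interfaces. More
recently, rotating Euler patches with several inner interfaces were found in
\cite{BCGHM,XZ}. Our purpose is to give a simpler proof of the theorems of
\cite{CQZZ}.

We identify $\R^2$ with $\mathbb C$. Let $d>0$, $\gamma\in\R$, $b\in(0,1)$,
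and put
\[
\sigma=\gamma-1,\qquad \kappa=\pi(1+\sigma b^2),
\]
where we require $\kappa\ne0$. For a small real $2\pi$-periodic function $f$
let $D(f)=\{re^{ix}:0\le r<1+f(x)\}$. The basic patch is
\begin{equation}\label{1-2}
\omega_0^\ep=\chi_{D^\ep_{\rm out}}+\sigma\chi_{D^\ep_{\rm in}},\qquad
D^\ep_{\rm out}=a+\ep D(f_1),\qquad D^\ep_{\rm in}=a+\ep bD(f_2),
\end{equation}
with $a\in\R$ and $\overline{D^\ep_{\rm in}}\subset D^\ep_{\rm out}$. When
$\gamma=0$ it is the indicator of a doubly connected set. We measure periodic
functions in the norm
\[
\|f\|=\sum_{j\in\mathbb Z}2^{|j|}|\hat f_j|.
\]
It dominates every $C^k$ norm. If $\|f\|$ is small, then $D(f)$ is strictly
convex and has a real analytic boundary.

Let $N\ge2$ and $\zeta=e^{2\pi i/N}$. A co-rotating solution is a solution of
the form
\begin{equation}\label{1-3}
\theta_\ep(\bx,t)=\theta_{0,\ep}\big(d+e^{-i\Om t}(\bx-d)\big),\qquad
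\theta_{0,\ep}(\bx)=\frac1{\kappa\ep^2}\sum_{n=0}^{N-1}
\omega_0^\ep\big(d+\zeta^n(\bx-d)\big).
\end{equation}
As in the boundary equations of \cite{CQZZ}, positive $\Om$ means
counterclockwise rotation. Unit point vortices at the points $d-d\zeta^n$
rotate with angular velocity
\[
\Om_*^\alpha=\frac{c_\alpha}{d^{2+\alpha}}\sum_{n=1}^{N-1}
\frac{1-\cos(2\pi n/N)}{|1-\zeta^n|^{2+\alpha}}>0.
\]
We begin with the Euler equation.

\begin{theorem}\label{thm1}
Let $\alpha=0$, $N\ge2$ and $\gamma\ne0$. There is a set
$\mathcal B\subset(0,1)$ with at most countable complement, equal to $(0,1)$
if $\gamma>0$, such that for each $b\in\mathcal B$ there are $\ep_0,C>0$ with
the following property. For every $\ep\in(0,\ep_0)$, equation \eqref{1-1} has
a global solution \eqref{1-2}--\eqref{1-3} with
\begin{equation}\label{1-4}
\|f_1\|+\|f_2\|\le C\ep^{2+\alpha},\qquad |a|+|\Om-\Om_*^\alpha|\le C\ep^2.
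\end{equation}
Either one of the conditions $\Om=\Om_*^\alpha$ and $a=0$ may be prescribed.
As $\ep\to0^+$, $\theta_{0,\ep}$ converges to
$\sum_{n=0}^{N-1}\delta_{d-d\zeta^n}$ in the sense of measures.
\end{theorem}

For the gSQG equation the value $\gamma=0$ is allowed, and $\ep_0$ is
independent of the small inner radius.

\begin{theorem}\label{thm2}
Let $0<\alpha<2$, $N\ge2$ and $\gamma\ne1$. There are $\ep_0,C>0$ and
$b_0\in(0,1)$ such that the conclusions of Theorem \ref{thm1} hold for all
$\ep\in(0,\ep_0)$ and all $b\in(0,b_0)$.
\end{theorem}

A travelling pair is a solution of the form
\begin{equation}\label{1-5}
\theta_\ep(\bx,t)=\theta_{0,\ep}(x_1,x_2-Wt),\qquad
\theta_{0,\ep}(\bx)=\frac{\omega_0^\ep(x_1,x_2)-\omega_0^\ep(2d-x_1,x_2)}
{\kappa\ep^2}.
\end{equation}
The speed of the point vortex dipole is $W_*^\alpha=c_\alpha(2d)^{-1-\alpha}$.

\begin{theorem}\label{thm3}
Theorems \ref{thm1} and \ref{thm2} remain true with \eqref{1-5} in place of
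\eqref{1-3}, with $W,W_*^\alpha$ in place of $\Om,\Om_*^\alpha$, and with the
limit measure $\delta_{(0,0)}-\delta_{(2d,0)}$.
\end{theorem}

\begin{remark}
The theorems of \cite{CQZZ} assert that $D^\ep_{\rm out}$ and
$D^\ep_{\rm in}$ are perturbations of $\ep B_1(0)$ and $\ep B_b(0)$, and that
the speed is that of the point vortices up to $O(\ep^{1+\alpha})$. The choice
$\Om=\Om_*^\alpha$, or $W=W_*^\alpha$, gives this for every $\alpha$: the
error in the speed is zero, and the interfaces, dilated by $1/\ep$, are
$O(\ep)$-close to the two circles in every $C^k$ norm. For $\alpha\le1$ the
choice $a=0$ gives it as well. For $\alpha>1$ the small shift $a$, which is
absent from the parametrization used in the proofs of \cite{CQZZ}, is needed;
see Remark \ref{rem4}. The ranges of $b$ and $\gamma$ above contain those of
\cite{CQZZ}, where analyticity of the interfaces was expected but not proved.
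\end{remark}

The proof in \cite{CQZZ} rests on Sobolev estimates for singular integrals and
their Gateaux derivatives, in three families of spaces, the case $\alpha\ge1$
being referred to \cite{CQZZ2}. It then analyzes the coupling of the two
interfaces through hypergeometric functions. We keep the scheme of
\cite{HM,CQZZ}, but two observations remove both steps. First, in a Wiener
algebra the singular integral is a power series paired with a quadratic
polynomial, so it is smooth. Second, when the first Fourier modes of the
equations are replaced by two force balances, the system extends to $b=0$. For
$\alpha>0$ the interfaces decouple there, and their coupling never has to be
computed.

Several ingredients have been used before. Exponentially weighted Wiener
algebras appear in the study of vortex sheets \cite{DR} and Muskat bubbles
\cite{GGPS}, and our norm \eqref{2-8} is an $\ell^1$ analogue of the norms of
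\cite{CCG1}. The action--reaction identity, and the device of adjusting
positions instead of the speed, are used in \cite{HW}. Shrinking inner
interfaces are rescaled, in a different regime, in \cite{BCGHM}. The
multipliers $\Theta_j$ below are those of \cite{HH,CCG1}, and the matrices
$M_j$ are, up to conjugation, those of \cite{CQZZ}. We prove everything that
we use.

Section 2 sets up the boundary equations and the spaces. Section 3 reduces
existence to the invertibility of one linear operator. Co-rotating solutions
are obtained in Section 4, and travelling pairs in Section 5.

\section{Boundary equations and function spaces}

Write $K=K_\alpha$ if $\alpha>0$, and $K=K_0+c_0\log3$ if $\alpha=0$. The
added constant does not affect the velocity, and it makes $K$ positive for
$0<|y|\le2$. In all cases
\begin{equation}\label{2-1}
\nabla K(y)=-c_\alpha\frac{y}{|y|^{2+\alpha}},\qquad
K(ry)=K(r)+r^{-\alpha}\big(K(y)-K(1)\big)\quad(r>0).
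\end{equation}
For a smooth bounded domain $D$ put $\psi_D=K*\chi_D$. This function is
continuous, and smooth off $\partial D$. It lies in $W^{1,1}_{\rm loc}$,
because $K\in L^1_{\rm loc}$ and $\nabla\chi_D$ is a finite measure. Let
$z_f(x)=(1+f(x))e^{ix}$. Integrals in the angles $x$ and $\tau$ are over
$(0,2\pi)$ unless limits are shown. Define
\begin{gather*}
I_{r,s}(f,g)(x)=\int K\big(rz_f(x)-sz_g(x+\tau)\big)
\Im\big(z_f'(x)\overline{z_g'(x+\tau)}\big)\,d\tau,\\
S(f)=I_{1,1}(f,f).
\end{gather*}

\begin{lemma}\label{lm2-1}
Let $f,g$ be smooth and small, and let $r,s>0$. If the curves $rz_f$ and
$sz_g$ are disjoint, or if $(r,f)=(s,g)$, then
\begin{equation}\label{2-2}
\partial_x\big[\psi_{sD(g)}(rz_f(x))\big]=rs\,I_{r,s}(f,g)(x).
\end{equation}
For any two smooth bounded domains, possibly equal,
\begin{equation}\label{2-3}
\oint_{\partial D}\psi_{D'}\,dy_2+\oint_{\partial D'}\psi_D\,dy_2=0.
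\end{equation}
\end{lemma}

\begin{proof}
First replace $K$ by the smooth even kernel $K(\sqrt{|y|^2+\delta^2})$.
Green's formula gives $\nabla\psi_D(y)=i\oint_{\partial D}K(y-z)\,dz$, and
hence \eqref{2-2}. It also shows that the first term in \eqref{2-3} equals
$\int_D\int_{D'}\partial_1K(y-y')\,dy'dy$, which is antisymmetric in $D,D'$.
As $\delta\to0$ the potentials converge locally uniformly. The right side of
\eqref{2-2} converges uniformly too. Indeed, if $(r,f)=(s,g)$, the argument of
$K$ has modulus comparable to $\sin(\tau/2)$, the factor $\Im(\cdots)$ is
$O(\sin(\tau/2))$, and $\alpha<2$.
\end{proof}

The function \eqref{1-3} solves \eqref{1-1} in the sense of distributions
exactly when $\operatorname{div}(\theta_{0,\ep}\nabla^\perp\Phi)=0$, where
$\Phi=K*\theta_{0,\ep}+\frac\Om2|\bx-d|^2$. For a test function $g$ we have
$\int_D\nabla^\perp\Phi\cdot\nabla g=-\oint_{\partial D}\Phi\,dg$. So it
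suffices that $\Phi$ be constant on each interface, which is the steady
contour dynamics equation. By symmetry we need only consider the two
interfaces of $\omega_0^\ep$.

Put $b_1=1$, $b_2=b$, $z_k=z_{f_k}$, $D_k=b_kD(f_k)$ and
$\omega=\chi_{D_1}+\sigma\chi_{D_2}$. By \eqref{2-1}, the function
$\kappa\ep^\alpha\Phi(a+\ep y)$ differs by a constant from
\[
\Psi=\psi_{D_1}+\sigma\psi_{D_2}+\ep^{1+\alpha}V,
\]
where $V$ is smooth near $\overline{D_1}$ and has gradient
\begin{equation}\label{2-4}
v(y)=\sum_{n=1}^{N-1}\int_{\R^2}
\nabla K\big((d-a)(\zeta^n-1)+\ep(y-\zeta^ny')\big)\,\omega(y')\,dy'
+\kappa\Om(a-d+\ep y).
\end{equation}
Let $E_k=\partial_x[\Psi(b_kz_k)]$. By \eqref{2-1} and \eqref{2-2}, we have to
solve
\begin{equation}\label{2-5}
\begin{aligned}
E_1&=S(f_1)+\sigma b\,I_{1,b}(f_1,f_2)+\ep^{1+\alpha}v(z_1)\cdot z_1'=0,\\
E_2&=\sigma b^{2-\alpha}S(f_2)+bU=0.
\end{aligned}
\end{equation}
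Here the dot is the scalar product of $\R^2$ and, with
$\varphi=\psi_{D_1}+\ep^{1+\alpha}V$,
\begin{equation}\label{2-6}
U=\nabla\varphi(bz_2)\cdot z_2'
=I_{b,1}(f_2,f_1)+\ep^{1+\alpha}v(bz_2)\cdot z_2'.
\end{equation}

The unknowns are $\bff=(f_1,f_2)$ and a real number $\mu$. According to the
condition prescribed, we set
\[
(a,\Om)=(\mu,\Om_*^\alpha)\qquad\text{or}\qquad(a,\Om)=(0,\Om_*^\alpha+\mu).
\]
When $\bff=0$ and $\ep=0$, the field $v$ is the real constant
\begin{equation}\label{2-7}
v_0(\mu)=\kappa(d-a)\Big[\Om_*^\alpha\Big(\frac d{d-a}\Big)^{2+\alpha}-\Om\Big],
\qquad v_0(0)=0,\quad v_0'(0)\ne0.
\end{equation}

We turn to the spaces. Let $A$ be the set of complex periodic functions with
$\|f\|<\infty$, regarded as a real Banach algebra. Conjugation and the
translations $f_\tau=f(\cdot+\tau)$ are isometries of $A$, and
$\tau\mapsto f_\tau$ is continuous. For $0<\tau<2\pi$ put
\[
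h(\tau)=|1-e^{i\tau}|,\qquad \varrho(\tau)=K(h(\tau))>0.
\]
Then $h\varrho$ is integrable and $h^{-\alpha}/\varrho$ is bounded. Let $X$ be
the Banach space of real series $f=\sum_{j\ge1}p_j\cos jx$ with finite norm
\begin{equation}\label{2-8}
\|f\|_X=\|f'\|+\int\|f_\tau'-f'\|\,\varrho\,d\tau=\sum_{j\ge1}jw_j2^j|p_j|,
\qquad w_j=1+\int|e^{ij\tau}-1|\,\varrho\,d\tau.
\end{equation}
Let $Y$ be the space of real odd functions in $A$. We denote by $X_0$ and
$Y_0$ the subspaces in which the mode $j=1$ vanishes, and by $\Pi:Y\to Y_0$
the projection that deletes $\sin x$. We look for $\bff$ in $X\times X_0$.

\section{Reduction to a linear problem}

Fix $b_*\in[0,1)$ with $1+\sigma b_*^2\ne0$. We work near the base point
$(\bff,\mu,\ep,b)=(0,0,0,b_*)$. Define the total force
\[
P=\int_{\R^2}\omega\,\Re v\,dy.
\]

\begin{lemma}\label{lm3-1}
Near the base point, the functions
\[
S(f_k),\qquad I_{1,b}(f_1,f_2),\qquad I_{b,1}(f_2,f_1),\qquad
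v(b_kz_k)\cdot z_k'
\]
are $C^\infty$ maps of $(\bff,\mu,\ep,b)$ with values in $Y$, and $P$ is
$C^\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the Banach algebra of bounded continuous maps from
$(0,2\pi)$ to $A$. The function $H(q)=K(\sqrt q)-K(1)$ is a power series in
$q-1$ of radius one. It therefore defines a smooth map on the ball
$\|q-1\|_{\mathcal A}<1$.

We start with $S$. Let $R=1+f$. Then $|z_f(x)-z_f(x+\tau)|^2=h^2Q$, and
\eqref{2-1} gives
\begin{equation}\label{3-1}
S(f)=\int\Big(1+\frac{h^{-\alpha}}{\varrho}H(Q)\Big)J\,\varrho\,d\tau,
\end{equation}
where
\begin{align*}
Q&=RR_\tau+\big((f_\tau-f)/h\big)^2,\\
J&=-(RR_\tau+f'f_\tau')\sin\tau+\big(R(f_\tau'-f')-f'(f_\tau-f)\big)\cos\tau.
\end{align*}
Since $|e^{ij\tau}-1|\le|j|h$, we have $\|f_\tau-f\|\le h\|f'\|$. Thus
$Q:X\to\mathcal A$ is a continuous polynomial with $Q(0)=1$, and the bracket
in \eqref{3-1} is a smooth map into $\mathcal A$ near $f=0$. Each term of $J$
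is a product of elements of $\mathcal A$ with one of the factors $\sin\tau$,
$f_\tau-f$, $f_\tau'-f'$. These factors lie in $L^1(\varrho\,d\tau;A)$, the
last two with norm at most $C\|f\|_X$. So $J:X\to L^1(\varrho\,d\tau;A)$ is a
continuous polynomial. Integration of a product is a bounded bilinear map
$\mathcal A\times L^1(\varrho\,d\tau;A)\to A$, and hence $S$ is smooth.

The remaining terms have no singularity. For $(r,s)=(1,b)$ or $(b,1)$, the
quotient $|rz_f(x)-sz_g(x+\tau)|^2/|1-b_*e^{i\tau}|^2$ is a continuous
polynomial in $(f,g,b)$ with values in $\mathcal A$, equal to $1$ at
$(0,0,b_*)$. By \eqref{2-1} and the smoothness of $H$, the map $I_{r,s}$ is
smooth. In \eqref{2-4}, parametrize $D_l$ by $y'=\rho\,b_lz_l(\tau)$ with
$0<\rho<1$; the Jacobian is $\rho\,b_l^2(1+f_l(\tau))^2$. For $y=b_kz_k(x)$,
the argument of $\nabla K$ is then a continuous polynomial with values in the
algebra of bounded continuous $A$-valued functions of $(\rho,\tau)$. It is a
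nonzero constant at the base point, so the power series of $q^{-1-\alpha/2}$
applies. For $P$, make the same substitution in $y$ as well. All these
formulas make sense for $\ep$ and $b$ of either sign.

Finally, $z_k(-x)=\overline{z_k(x)}$ and $v(\bar y)=\overline{v(y)}$, so the
listed functions are odd.
\end{proof}

\begin{lemma}\label{lm3-2}
We have
\[
S'(0)\cos jx=j\Theta_j\sin jx,\qquad
\Theta_j=\int(\cos\tau-\cos j\tau)\,\varrho\,d\tau.
\]
In particular $S'(0)\cos x=0$. The map $S'(0):X_0\to Y_0$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $H'(1)=-c_\alpha/2$, formula \eqref{3-1} gives
\[
S'(0)f=\int\Big[-(f+f_\tau)\Big(\varrho-\frac{c_\alpha}2h^{-\alpha}\Big)\sin\tau
+(f_\tau'-f')\varrho\cos\tau\Big]d\tau.
\]
We have $\varrho'=-c_\alpha h^{-2-\alpha}\sin\tau$, so
$(\varrho-\frac{c_\alpha}2h^{-\alpha})\sin\tau$ is the derivative of
$(1-\cos\tau)\varrho$, which vanishes at both endpoints. Integration by parts
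yields $S'(0)f=\int(f_\tau'-f'\cos\tau)\varrho\,d\tau$. This is the stated
formula, as $\varrho(2\pi-\tau)=\varrho(\tau)$.

It remains to show that $\Theta_j\ge cw_j$ for $j\ge2$. A second integration
by parts gives
\[
\Theta_j=c_\alpha\int\sin\tau\Big(\sin\tau-\frac{\sin j\tau}j\Big)
\frac{d\tau}{h^{2+\alpha}}.
\]
The integrand is nonnegative because $|\sin j\tau|\le j|\sin\tau|$. Hence
$\Theta_j>0$ for $j\ge2$. On $[\pi/j,\pi/2]$ we have $\sin\tau\ge2\tau/\pi$
and $1/j\le\tau/\pi$, so
\[
\Theta_j\ge c\int_{\pi/j}^{\pi/2}\tau^{-\alpha}d\tau,
\qquad\text{whereas}\qquad
w_j\le1+2\int_0^\pi\min(2,j\tau)\,\varrho\,d\tau.
\]
As $j\to\infty$, both bounds are of exact order $1$, $\log j$ or
$j^{\alpha-1}$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.
\end{proof}

We now rewrite \eqref{2-5} so that it does not degenerate at $b=0$. Put
\[
m=\frac{\int U\Im z_2\,dx}{\int\Re z_2'\,\Im z_2\,dx},\qquad
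T=\frac{U-m\Re z_2'}b.
\]
The first denominator is close to $-\pi$. (By Green's formula, $m$ is the mean
of $\partial_1\varphi$ over $D_2$.) At $b=0$, formula \eqref{2-6} and the
symmetry $\partial_2\varphi(0)=0$ give
\begin{equation}\label{3-2}
m=\partial_1\varphi(0),\qquad U=m\Re z_2'.
\end{equation}
This holds with $\ep^{1+\alpha}$ regarded as an independent variable. A smooth
map that vanishes at $b=0$ is $b$ times a smooth map. Hence $T$, like $E_1$
and $m$, is affine in $\ep^{1+\alpha}$ with smooth coefficients near the base
point, even if $b_*=0$. For $\ep,b\ge0$ define
\[
G=\big(\Pi E_1,\ \Pi(\sigma S(f_2)+b^\alpha T),\ m\big)
\in Y_0\times Y_0\times\R,
\]
where $b^\alpha=1$ if $\alpha=0$.

\begin{lemma}\label{lm3-3}
If $\ep,b>0$, $G=0$ and $P=0$, then $E_1=E_2=0$.
\end{lemma}

\begin{proof}
As $m=0$, we have $E_2=b^{2-\alpha}(\sigma S(f_2)+b^\alpha T)$. Thus
$E_k=\lambda_k\sin x$ for some numbers $\lambda_1,\lambda_2$. Integrating by
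parts,
\[
\mathcal F_k:=\oint_{\partial D_k}\Psi\,dy_2=-b_k\int E_k\Im z_k\,dx
=-\lambda_kb_k\int(1+f_k)\sin^2x\,dx.
\]
On the other hand, \eqref{2-3} gives
\begin{equation}\label{3-3}
\mathcal F_2=\oint_{\partial D_2}\varphi\,dy_2=-b^2\int U\Im z_2\,dx,\qquad
\mathcal F_1+\sigma\mathcal F_2=\ep^{1+\alpha}P.
\end{equation}
Both quantities vanish since $m=P=0$. Therefore $\lambda_1=\lambda_2=0$.
\end{proof}

Let $L:X\times X_0\to Y_0\times Y_0\times\R$ be the derivative of $G$ with
respect to $\bff$ at the base point.

\begin{lemma}\label{lm3-4}
Suppose that $L$ is an isomorphism. Then there are $\delta,C>0$ such that the
conclusions of Theorem \ref{thm1} hold whenever $0<\ep<\delta$, $b>0$ and
$|b-b_*|<\delta$.
\end{lemma}

\begin{proof}
Put $u=(\bff,\mu)$, $|u|=\|f_1\|_X+\|f_2\|_X+|\mu|$ and $F=(G,P)$. Write
\[
G=G^0(\bff,b)+\ep^{1+\alpha}G^1(u,\ep,b),
\]
where $G^0$ and $G^1$ are smooth functions of their arguments and of
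$b^\alpha$. In particular $F$ and $\partial_uF$ are continuous. The potential
of a disk is radial, so $G^0(0,b)=0$. The term $G^1$ is linear in $v$, so it
vanishes at $(u,\ep)=(0,0)$ by \eqref{2-7}. Thus $G^1=O(|u|+\ep)$.

For $\bff=0$ and $\ep=0$ we have $P=\kappa v_0(\mu)$. For $\bff=0$, the
substitution $(y,y')\mapsto(-y,-y')$ shows that $P$ is even in $\ep$.
Consequently
\[
F(0,\ep,b)=O(\ep^2)\qquad\text{uniformly for $b$ near $b_*$.}
\]
At the base point, $\mathcal L=\partial_uF$ is block triangular with diagonal
blocks $L$ and $\kappa v_0'(0)\ne0$, so it is invertible. For $(\ep,b)$ near
$(0,b_*)$, the map $u\mapsto u-\mathcal L^{-1}F(u,\ep,b)$ is therefore a
$\frac12$-contraction of a fixed small ball. Its fixed point satisfies $F=0$
and $|u|\le C\ep^2$. It follows that
$G^0(\bff,b)=-\ep^{1+\alpha}G^1=O(\ep^{2+\alpha})$. Since $G^0(0,b)=0$ and
$\partial_{\bff}G^0$ is close to $L$, we obtain
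$\|f_1\|_X+\|f_2\|_X\le C\ep^{2+\alpha}$. This proves \eqref{1-4}.

For small $\delta$ we have $\overline{D_2}\subset D_1$, and the $N$ patches
have disjoint closures. By Lemma \ref{lm3-3} they form a solution. Finally,
$\int\omega\to\kappa$, $\int|\omega|$ stays bounded, and the support of
$\omega_0^\ep$ shrinks to $0$. This gives the convergence in the sense of
measures.
\end{proof}

\section{Existence of co-rotating solutions}

It remains to choose $b_*$ so that $L$ is invertible.

\subsection{The case $\alpha=0$}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $b_*=b\in(0,1)$. The series for $\log(1-be^{i\tau})$ gives
\[
\int K(1-be^{i\tau})\cos j\tau\,d\tau=\frac{b^j}{2j}\qquad(j\ge1).
\]
This also holds for $b=1$, so $j\Theta_j=(j-1)/2$. For $r\ne s$, the first
variation of $\psi_{sD(g)}(rz_f(x))$ at $f=g=0$ is
\[
\int K(r-se^{i\tau})\big(s^2g(x+\tau)-rsf(x)\cos\tau\big)\,d\tau.
\]
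The first term comes from moving the boundary, and the second from moving the
point of evaluation. By \eqref{2-2}, the derivatives of $I_{1,b}(f_1,f_2)$ and
$I_{b,1}(f_2,f_1)$ in the direction $\bff=(p,q)\cos jx$ are, respectively,
\[
\tfrac12(jbp-b^{j+1}q)\sin jx\qquad\text{and}\qquad
\tfrac12(jbq-b^{j-1}p)\sin jx.
\]
At the base point $U=0$ and $m=0$, so the variation of $m\Re z_2'$ is a
multiple of $\sin x$ and is deleted by $\Pi$. Hence
$L(\cos x,0)=(0,0,\frac12)$, and for $j\ge2$ the operator $L$ sends
$(p,q)\cos jx$ to $\big(\frac12M_j\binom pq\sin jx,\,0\big)$, where
\[
M_j=\begin{pmatrix}j-1+\sigma jb^2&-\sigma b^{j+2}\\
-b^{j-2}&\gamma(j-1)+1\end{pmatrix}.
\]

Let $\mathcal B$ be the set of $b\in(0,1)$ such that $1+\sigma b^2\ne0$ and
\[
\det M_j=(j-1+\sigma jb^2)\big(\gamma(j-1)+1\big)-\sigma b^{2j}\ne0
\qquad\text{for all }j\ge2.
\]
As $j\to\infty$, $M_j/j$ tends to $\operatorname{diag}(1+\sigma b^2,\gamma)$.
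Since $\gamma\neq0$, we get $|M_j^{-1}|\le C/j$ for $b\in\mathcal B$. The
weights $w_j$ are bounded, so $L$ is an isomorphism and Lemma \ref{lm3-4}
applies.

If $\gamma<0$, each $\det M_j$ is a nonzero polynomial in $b$, and so
$(0,1)\setminus\mathcal B$ is at most countable. If $\gamma>0$, then
$1+\sigma b^2>0$. Moreover $\det M_j$ is monotone in $b^2\in[0,1]$, because
its derivative $\sigma j(\gamma(j-1)+1-b^{2j-2})$ does not change sign. Its
values at the endpoints are $(j-1)(\gamma(j-1)+1)$ and $\gamma^2j(j-1)$. Both
are positive, so $\mathcal B=(0,1)$.
\end{proof}

\subsection{The case $0<\alpha<2$}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $b_*=0$. At $\ep=b=0$ the factor $b^\alpha$ vanishes, and \eqref{3-2}
gives
\[
G=\big(\Pi S(f_1),\ \sigma\Pi S(f_2),\ \partial_1\psi_{D(f_1)}(0)\big).
\]
Since $\partial_1K(-e^{ix})=c_\alpha\cos x$, it follows that
\[
L\bff=\Big(S'(0)f_1,\ \sigma S'(0)f_2,\ c_\alpha\int f_1\cos x\,dx\Big).
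\]
This is an isomorphism by Lemma \ref{lm3-2}, as $\sigma\ne0$. Lemma
\ref{lm3-4} gives the theorem with $\ep_0=b_0=\delta$.
\end{proof}

\begin{remark}\label{rem4}
Let $1<\alpha<2$, $\gamma\ge0$, and fix $b$. Consider any family of
co-rotating solutions with $a=0$ and $\sup|f_k|=O(\ep^{1+\alpha})$. By
\eqref{3-3} it satisfies $P=0$. Expanding \eqref{2-4} to second order in
$\ep$, we find
\[
\kappa d\,(\Om-\Om_*^\alpha)=\frac\pi4(1+\sigma b^4)\,\ep^2
\sum_{n=1}^{N-1}\partial_1\Delta K\big(d(\zeta^n-1)\big)+O(\ep^{1+\alpha}).
\]
Every term of the sum is positive, since
$\partial_1\Delta K(y)=-\alpha(2+\alpha)c_\alpha y_1|y|^{-4-\alpha}$. Thus
$\Om-\Om_*^\alpha$ has exact order $\ep^2$, and is not $O(\ep^{1+\alpha})$.
This is why we allow the shift $a$.
\end{remark}

\section{Existence of travelling solutions}

\begin{proof}[Proof of Theorem \ref{thm3}]
For \eqref{1-5}, the stream function in the moving frame is
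$\Phi=K*\theta_{0,\ep}+W(x_1-d)$. It is odd under reflection in the line
$x_1=d$, so it again suffices to make it constant on the two interfaces of
$\omega_0^\ep$. As $\omega_0^\ep$ is even in $x_2$, the reflected patch equals
$\omega_0^\ep(2d-\bx)$. Rescaling as in Section 2, we arrive at \eqref{2-5}
with
\[
v(y)=\kappa W-\int_{\R^2}\nabla K\big(2(a-d)+\ep(y+y')\big)\,\omega(y')\,dy'.
\]
Set $(a,W)=(\mu,W_*^\alpha)$ or $(a,W)=(0,W_*^\alpha+\mu)$.

The integral is the one in \eqref{2-4} for $N=2$. Hence Lemma \ref{lm3-1}
holds for this $v$, we have $v(\bar y)=\overline{v(y)}$, and $P$ is even in
$\ep$ when $\bff=0$. In place of \eqref{2-7} we get
\[
v_0(\mu)=\kappa\big[W-c_\alpha(2d-2a)^{-1-\alpha}\big],\qquad
v_0(0)=0,\quad v_0'(0)\ne0.
\]
Section 3 uses no other property of the gradient field $v$, so Lemmas
\ref{lm3-3} and \ref{lm3-4} hold for travelling pairs. The operator $L$ does
not involve $v$, and its invertibility was proved in Section 4.
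\end{proof}

\end{document}
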